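\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\renewcommand{\Re}{{\rm Re}}
\renewcommand{\Im}{{\rm Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lt}{{\rm L}^2}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\tet}{\vartheta}
\newcommand{\norm}{\Vert}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\gap}{\vspace{.2in}}
\newcommand{\Proof}{\underline{Proof} {\hskip 0.1in}}
\newcommand{\fin}{\hspace{.1in} $\blacksquare$}

\title{COMPLEX HARMONIC OSCILLATOR, \\
       BIDIAGONAL MATRICES AND PSEUDOSPECTRA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give one elementary proof for both of Boulton's theorems on the
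pseudospectra of the complex harmonic oscillator: the growth of the
resolvent norm along the curves $b\eta+c\eta^p$, $1/3<p<3$, and the
enclosure of the pseudospectra by a translated sector and finitely
many discs. In a suitable orthonormal basis the operator has only two
non-zero diagonals, so each entry of its resolvent is an explicit
product. A single entry gives the first theorem and a geometric series
gives the second. The same series proves Boulton's conjecture, which
was first settled by Pravda-Starov.
\end{abstract}

\section{Introduction}

The harmonic oscillator with a complex coupling constant is the
standard example of a differential operator whose eigenvalues say
little about the size of its resolvent. The eigenvalues are found by a
few lines of algebra, while the resolvent norm is usually estimated by
asymptotic or microlocal analysis. The purpose of this paper is to show
that the same algebra also controls the resolvent.

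For $\Re(c)>0$ and $\Im(c)>0$, consider the operator
\[
   H_cf(x):=-f''(x)+cx^2f(x)
\]
in $\Lt(\R)$. Its eigenvalues are $\lam_n:=c^{1/2}(2n+1)$,
$n=0,1,\ldots$, and they lie on the bisector of the sector
$S:=\{z\neq 0:0<\arg(z)<\arg(c)\}$. We write $R(z):=(H_c-z)^{-1}$ and
agree that $\norm R(z)\norm=\infty$ on the spectrum, so that the
pseudospectra are the sets
\[
   \Spec_\eps(H_c):=\{z\in\C\,:\,\norm R(z)\norm\geq 1/\eps\}
   \qquad (\eps>0).
\]

E. B. Davies \cite{D1,D2} found that $\norm R(z)\norm$ diverges along
rays inside $S$. L. S. Boulton \cite{B} then described the
pseudospectra from the inside and from the outside. He showed that
\begin{equation} \label{e1}
   \lim_{\eta\to\infty}\norm R(b\eta+c\eta^p)\norm=\infty
   \qquad (b>0,\ 1/3<p<3),
\end{equation}
and that, given $0<\delta<1$ and $m=0,1,\ldots$, for small $\eps$
\begin{equation} \label{e2}
   \Spec_\eps(H_c)\subset\left[S+\lam_{m+1}-\delta c^{1/2}\right]
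   \cup\bigcup_{n=0}^m\{z\,:\,|z-\lam_n|<\delta\}.
\end{equation}
These are theorems 5 and 12 of \cite{B}. (We have corrected a misprint
in the vertex of the sector, see section 4.) The proof of (\ref{e1})
there uses truncated JWKB states. That of (\ref{e2}) goes through a
complex Mehler formula, compactness of the semigroup, the spectral
radius formula and spectral projectors.

Boulton also conjectured an enclosure which makes the exponent $1/3$
optimal. This was proved by K. Pravda-Starov \cite{P} by semiclassical
methods, see \cite{DSZ} for the general theory. D. Krej\v{c}i\v{r}\'{\i}k
and P. Siegl \cite{KS} extended the JWKB construction to a large class
of potentials. Precise asymptotics near the edges of $S$ were found by
W. Bordeaux Montrieux \cite{BM} through a Grushin problem, and by
A. Arnal and P. Siegl \cite{AS} through localization and comparison
with Airy operators.

Here everything is deduced from one identity. In section 2 we exhibit
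an \emph{orthonormal} basis in which
\[
   H_c\psi_n=\lam_n\psi_n+2i\,\Im(c^{1/2})\sqrt{n(n-1)}\,\psi_{n-2},
\]
and we invert $H_c-z$ by back substitution. In section 3 we obtain
(\ref{e1}), with an exponential rate, from one entry of the inverse
(theorem \ref{t5}). In section 4 we obtain (\ref{e2}) and the
conjecture by summing over its diagonals (theorem \ref{t8} and
corollary \ref{t9}). No approximate eigenstates, cut-off functions,
semigroups or spectral projectors are involved. Section 5, which is not
needed for these results, recovers from the same identity the
Hilbert-Schmidt property of the semigroup proved in \cite{B}.

Our contribution is the proof, and its ingredients have precedents. The
choice of basis is a one-dimensional version of the first step in the
normal form reduction of M. Hitrik, J. Sj\"ostrand and J. Viola
\cite[section 2]{HSV}. They go on to a weighted Bargmann space, whereas
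we stop at the triangular form. In section 4 of that paper the
resolvent of a two-dimensional example is bounded below by one entry of
a triangular block. The unitary equivalence of rotated oscillators with
quadratic expressions in creation and annihilation operators is
discussed in \cite{KSTV}, and exponentially large resolvents of banded
matrices with varying coefficients are the subject of \cite{TC}.
Finally, our product formula is a discrete counterpart of the explicit
resolvent kernel of the first order model in \cite{BM}. We have not
found the resulting proof of (\ref{e1}) and (\ref{e2}) in the
literature.

\section{Notation and the Matrix of the Resolvent}

We take $H_c$ to be the m-sectorial operator of the form
$\int(|f'|^2+cx^2|f|^2)\,dx$, defined for those $f\in\Lt(\R)$ with
$f',\,xf\in\Lt(\R)$ (see \cite{K}). Its domain contains the Schwartz
space, and its spectrum consists of the eigenvalues $\lam_n$
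(see \cite{D1}). Since $\Im\langle H_cf,f\rangle\geq0$,
\begin{equation} \label{e3}
   \norm R(z)\norm\leq 1 \qquad (\Im(z)\leq-1).
\end{equation}

Throughout the paper $\tet:=\arg(c)$ and
\[
   \omega:=c^{1/2}=r+is,\qquad \mu:=s/r,\qquad
   \lam_n=u_n+iv_n,\qquad z=u+iv .
\]
Thus $r>0$, $0<\mu<1$, $u_n=r(2n+1)$ and $v_n=\mu u_n$. We call the
line $\R\omega$ the \emph{axis}. The reflection in the axis is
$z^\ast:=\e^{i\tet}\overline{z}$, and the closed half plane below it is
\[
   \Pi:=\{u+iv\,:\,v\leq\mu u\}.
\]
We also put $\beta_n:=2s\sqrt{n(n-1)}$. From
$n-1\leq\sqrt{n(n-1)}\leq n$ we get
\begin{equation} \label{e4}
   v_n-3s\leq\beta_n\leq v_n .
\end{equation}

\begin{proposition} \label{t1}
Let $\phi_n$ be the normalized Hermite functions. The functions
\[
   \psi_n(x):=r^{1/4}\e^{-isx^2/2}\phi_n(r^{1/2}x)
   \qquad (n=0,1,\ldots)
\]
form an orthonormal basis of $\Lt(\R)$ and, with
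$\psi_{-1}=\psi_{-2}:=0$,
\begin{equation} \label{e5}
   H_c\psi_n=\lam_n\psi_n+i\beta_n\psi_{n-2}.
\end{equation}
\end{proposition}

\Proof The $\psi_n$ are the images of the $\phi_n$ under a unitary map.
This map carries the usual ladder operators $2^{-1/2}(x\pm d/dx)$ to
\[
   A:=(2r)^{-1/2}\Big(\omega x+\frac{d}{dx}\Big),\qquad
   A^\ast=(2r)^{-1/2}\Big(\overline{\omega}x-\frac{d}{dx}\Big),
\]
so $A\psi_n=\sqrt n\,\psi_{n-1}$ and $A^\ast A\psi_n=n\psi_n$. Now
$\omega A^\ast+isA=(r/2)^{1/2}(\omega x-d/dx)$. Hence, on the Schwartz
space,
\[
   H_c-\omega=\Big(\omega x-\frac{d}{dx}\Big)
   \Big(\omega x+\frac{d}{dx}\Big)=2\omega A^\ast A+2isA^2,
\]
and (\ref{e5}) follows. \fin

\gap

Thus $H_c$ is bidiagonal on the even functions and on the odd
functions. For $z\notin\Spec(H_c)$ and $k=0,1,\ldots$ let
\[
   q_n:=\frac{\beta_n}{|\lam_n-z|},\qquad
   M_k:=\sup_{n\geq0}\,
   \frac{q_{n+2}\,q_{n+4}\cdots q_{n+2k}}{|\lam_n-z|},
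\]
where the empty product equals $1$.

\begin{proposition} \label{t2}
For all $z\notin\Spec(H_c)$,
\[
   \sup_{k\geq0}M_k\leq\norm R(z)\norm\leq\sum_{k=0}^\infty M_k .
\]
\end{proposition}

\Proof Subtracting $z\psi_m$ from $H_c\psi_m$ and applying $R(z)$, we
find from (\ref{e5}) that
\begin{equation} \label{e6}
   R(z)\psi_m=\frac{\psi_m-i\beta_mR(z)\psi_{m-2}}{\lam_m-z}.
\end{equation}
By induction on $m$, the entry $\langle R(z)\psi_m,\psi_n\rangle$
vanishes unless $m=n+2k$ for an integer $k\geq0$, and
\[
   |\langle R(z)\psi_{n+2k},\psi_n\rangle|
   =\frac{q_{n+2}\,q_{n+4}\cdots q_{n+2k}}{|\lam_n-z|}.
\]
No entry exceeds the norm, which is the first inequality. The entries
with a fixed $k$ form a weighted shift of norm $M_k$, so the second is
the triangle inequality. \fin

\gap

The following symmetry was observed in \cite{B} by means of the Fourier
transform. It can also be read from the matrix.

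\begin{proposition} \label{t3}
For all $z\in\C$ we have $\norm R(z^\ast)\norm=\norm R(z)\norm$.
\end{proposition}

\Proof We may assume that $z$ is not on the axis. Choose $|\gamma|=1$
so that $i\gamma^2/\omega$ is real. In the orthonormal basis
$\gamma^n\psi_n$ the matrix of $\omega^{-1}H_c$ is real. Since
$z^\ast/\omega=\overline{z/\omega}$, the recursion (\ref{e6}) shows
that the matrices of $\omega R(z)$ and $\omega R(z^\ast)$ in this basis
are complex conjugates of each other. \fin

\gap

By (\ref{e4}), $q_n$ is essentially the distance from $\lam_n$ to the
real line divided by its distance to $z$. The factors which make the
resolvent large therefore come from the eigenvalues inside the parabola
with focus $z$ and directrix $\R$. In the next two sections we count
these factors and estimate their size.

\section{Growth at High Energy}

\begin{lemma} \label{t4}
There exists $\kappa>0$, depending only on $c$, such that
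\[
   \norm R(u+iv)\norm\geq\frac1{2u}
   \exp\left[\kappa\,v^{3/2}u^{-1/2}\right]
   \qquad (12r\leq v\leq\mu u).
\]
\end{lemma}

\Proof We may assume that $z=u+iv$ is not an eigenvalue. Put
$\ell:=(\mu uv/8)^{1/2}$, so that $4r\leq v/\sqrt8\leq\ell\leq u$, and
consider the indices $n$ for which
\[
   u\leq u_n\leq u+\ell .
\]
They satisfy $v\leq\mu u\leq v_n\leq2u$. Hence $\ell^2\leq vv_n/8$ and,
by (\ref{e4}), $\beta_n\geq v_n-v/2>0$. Therefore
\begin{align*}
   \beta_n^2-|\lam_n-z|^2&\geq(v_n-v/2)^2-(v_n-v)^2-\ell^2\\
   &=vv_n-\tfrac34v^2-\ell^2\ \geq\ vv_n/8 .
\end{align*}
Dividing by $\beta_n^2\leq 2uv_n$ gives
$q_n^{-2}\leq1-v/(16u)$, and so $q_n\geq\exp[v/(32u)]$.

For even $n$ the numbers $u_n$ are $r,5r,9r,\ldots$, so the number $N$
of even indices under consideration satisfies
$N\geq\lfloor\ell/(4r)\rfloor\geq\ell/(8r)$. If $n$ is the first of
them, proposition \ref{t2} yields
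\[
   \norm R(z)\norm\geq M_{N-1}\geq
   \frac{q_n\,q_{n+2}\cdots q_{n+2(N-1)}}{\beta_n}
   \geq\frac1{2u}\exp\left[\frac{\ell v}{256\,ru}\right].
\]
This is the claim, with $\kappa=(\mu/8)^{1/2}/(256r)$. \fin

\begin{theorem} \label{t5}
Let $b>0$, $1/3<p<3$ and $z_\eta=b\eta+c\eta^p+O(1)$ as
$\eta\to\infty$. Put $\alpha:=\frac12\min\{3p-1,\,3-p\}>0$. Then there
exists $a>0$ such that
\[
   \norm R(z_\eta)\norm\geq\exp[a\eta^\alpha]
\]
for all large $\eta$. In particular {\rm(\ref{e1})} holds.
\end{theorem}

\Proof Let $X$ be the larger and $Y$ the smaller of the numbers $b\eta$
and $|c|\eta^p$. The point $b\eta+c\eta^p$ and its reflection are, in
some order, $X+\e^{i\tet}Y\in\Pi$ and $Y+\e^{i\tet}X$. Folding the
plane along the axis does not increase distances, so whichever of
$z_\eta$, $z_\eta^\ast$ lies in $\Pi$ has coordinates
\[
   u=X+Y\cos\tet+O(1),\qquad v=Y\sin\tet+O(1).
\]
Thus $u$ is of exact order $\eta^{\max\{1,p\}}$, $v$ is of exact order
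$\eta^{\min\{1,p\}}$, and $v^{3/2}u^{-1/2}$ is of exact order
$\eta^\alpha$. Apply proposition \ref{t3} and lemma \ref{t4}. \fin

\section{Enclosures for the Pseudospectra}

We now turn to the upper bound in proposition \ref{t2}.

\begin{lemma} \label{t6}
There exists $C>0$, depending only on $c$, such that
\[
   \norm R(u+iv)\norm\leq\frac{C}{uh}\exp\left[Cuh^{3/2}\right]
\]
whenever $u>0$, $0<h\leq\mu^2/64$ and $v\leq hu$.
\end{lemma}

\Proof The distance from $z=u+iv$ to the axis is
$(\mu u-v)/\sqrt{1+\mu^2}$, so $|\lam_n-z|\geq\mu u/2$ for all $n$.

For $n\geq2$ put $y_n:=u/u_n-1$. We have $\beta_n\leq v_n=\mu u_n$ and
$vv_n\leq huu_n$, as well as $2hy_n\leq y_n^2/2+h$. Hence
\[
   q_n^{-2}\geq\frac{(u_n-u)^2+(v_n-v)^2}{v_n^2}
   \geq1+\frac{y_n^2-2h(1+y_n)}{\mu^2}
   \geq1+\frac{y_n^2/2-3h}{\mu^2}.
\]
If $|y_n|\geq4\sqrt h$, this gives $q_n^{-2}\geq1+5h\geq\e^{2h}$, that
is
\[
   q_n\leq\e^{-h}.
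\]
For the remaining indices it gives
$q_n^{-2}\geq1-3h/\mu^2\geq\e^{-6h/\mu^2}$, and so
\[
   q_n\leq\e^{-h}\,\e^{4h/\mu^2}.
\]
These remaining indices have $|y_n|<4\sqrt h\leq1/2$, hence $u_n<2u$
and $|u_n-u|<8u\sqrt h$. There are at most $1+8u\sqrt h/r$ of them,
because consecutive $u_n$ differ by $2r$. Consequently
\[
   M_k\leq\frac{2}{\mu u}\,
   \exp\left[\frac{4h}{\mu^2}\Big(1+\frac{8u\sqrt h}{r}\Big)\right]
   \e^{-kh}.
\]
Since $4h/\mu^2\leq1$ and $\sum_{k\geq0}\e^{-kh}\leq2/h$, the claim
follows from proposition \ref{t2}. \fin

\gap

Given $K>0$, the choice $h=Ku^{-2/3}$ shows that for all large $u$
\begin{equation} \label{e7}
   \norm R(u+iv)\norm\leq C_K\,u^{-1/3}\qquad(v\leq Ku^{1/3}),
\end{equation}
where $C_K$ depends only on $c$ and $K$. By proposition \ref{t3}, the
resolvent norm therefore tends to zero as $\Re(z)\to+\infty$ along any
line parallel to an edge of $S$.

\begin{corollary} \label{t7}
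Let $U$ be an open set, symmetric with respect to the axis, which
contains all the eigenvalues. Suppose that there are $K,T>0$ such that
every point $u+iv\in\Pi\setminus U$ with $u\geq T$ satisfies
$v\leq Ku^{1/3}$. Then $\Spec_\eps(H_c)\subset U$ for some $\eps>0$.
\end{corollary}

\Proof We must show that $\norm R(z)\norm$ is bounded outside $U$, and
by proposition \ref{t3} we need only consider $z\in\Pi\setminus U$. For
$v\leq-1$ use (\ref{e3}). For $u\geq T$ use (\ref{e7}), after
increasing $T$ if necessary. The points outside $U$ with
$-1\leq v\leq\mu u$ and $u\leq T$ form a compact subset of the
resolvent set, on which $R$ is continuous. \fin

\begin{theorem} \label{t8}
For all $\delta>0$ and $m=-1,0,1,\ldots$ there exists $\eps>0$ such
that the inclusion {\rm(\ref{e2})} holds.
\end{theorem}

\Proof Let $U$ be the right hand side of (\ref{e2}), with no discs if
$m=-1$. It is open and symmetric, and it contains all the eigenvalues.
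The vertex of the sector is $t\omega$, where $t:=2m+3-\delta$. If
$z\in\Pi$ and $v>ts$, then $0<\arg(z-t\omega)\leq\tet/2$ and so
$z\in U$. Thus $v\leq ts$ on $\Pi\setminus U$, and corollary \ref{t7}
applies. \fin

\gap

The case $m=-1$ gives theorem 10 and corollary 11 of \cite{B}. In
theorem 12 of the arXiv version the vertex is printed as
$\lam_{m+1}-\delta$. This cannot be meant literally: for small $\delta$
the eigenvalue $\lam_{m+1}$ would lie neither in the open sector nor in
the discs. We have shifted the vertex along the axis, as corollary 11
there does. One may instead keep the printed vertex and add the disc
about $\lam_{m+1}$. That version also follows from theorem \ref{t8},
applied with $m+1$, since
$S+\lam_{m+2}-\delta\omega\subset S+\lam_{m+1}-\delta$ for
$0<\delta<1$.

The enclosure conjectured in \cite{B} for $0<p<1/3$, and proved in
\cite{P}, is obtained in the same way. Fix $m\geq0$ and $0<p\leq1/3$.
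Let $b,E>0$ be such that the curve $z_\eta:=b\eta+c\eta^p$ satisfies
$z_E=\lam_m$, and let
\[
   \Omega:=\left\{|z_\eta|\e^{i\varphi}\,:\,\eta\geq E,\
   \arg(z_\eta)\leq\varphi\leq\arg(z_\eta^\ast)\right\}
\]
be the region between this curve and its reflection.

\begin{corollary} \label{t9}
For every $\delta>0$ there exists $\eps>0$ such that
\[
   \Spec_\eps(H_c)\subset\Omega\cup\bigcup_{n=0}^m
   \{z\,:\,|z-\lam_n|<\delta\}.
\]
\end{corollary}

\Proof Let $U$ be the union of the discs and the interior of $\Omega$.
For $\eta\geq E$, the modulus of $z_\eta$ increases strictly to
infinity and its argument decreases strictly from $\tet/2$. Hence the
open symmetric set $U$ contains all the eigenvalues. Let
$z\in\Pi\setminus U$ have $v>0$ and $u>|\lam_m|$, and choose $\eta>E$
with $|z_\eta|=|z|$. Then $0<\arg(z)\leq\arg(z_\eta)$, so
\[
   u\geq\Re(z_\eta)\geq b\eta,\qquad
   v\leq\Im(c)\eta^p\leq\Im(c)(u/b)^p .
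\]
As $p\leq1/3$, corollary \ref{t7} applies. \fin

\gap

Lemma \ref{t4}, and lemma \ref{t6} with $h=v/u$, have the same exponent
up to a constant. They show that along the curve
$v=Ku^{1/3}(\log u)^{2/3}$ the resolvent norm tends to zero if $K$ is
small and to infinity if $K$ is large. This agrees with the more
precise description of the level curves in \cite{BM,AS}.

\section{Compactness of the Semigroup}

Let $\tau\neq0$ satisfy $-\pi/2\leq\arg(\tau)\leq\pi/2-\tet$. Then
$\tau H_c$ is m-accretive, so $\e^{-\tau H_c}$ is a well defined
contraction. The next result was derived in \cite{B} from Mehler's
formula, and the singular values were later computed by Viola
\cite{V}. We close by showing that it too can be read from
(\ref{e5}).

\begin{theorem} \label{t10}
For all such $\tau$, the operator $\e^{-\tau H_c}$ is Hilbert-Schmidt.
\end{theorem}

\Proof Put
\[
   w:=4\omega\tau,\qquad \rho:=\e^{-\Re(w)},\qquad
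   \sigma:=-\frac{is}{2\omega}(1-\e^{-w}).
\]
The condition on $\tau$ says that $\Re(w)\geq s|w|/|\omega|>0$. Hence
\[
   2|\sigma|=\frac{s|w|}{|\omega|}\left|\int_0^1\e^{-tw}dt\right|
   <\Re(w)\int_0^1\e^{-t\Re(w)}dt=1-\rho .
\]
The inequality is strict for real $w$ because $s<|\omega|$, and for
other $w$ because the argument of $\e^{-tw}$ is not constant.

On the invariant subspace spanned by $\psi_0,\ldots,\psi_N$ we have
$H_c=D+2isA^2$, where $D\psi_n:=\lam_n\psi_n$, and
$\e^{-\tau D}A^2=\e^{w}A^2\e^{-\tau D}$. This gives the standard
factorization $\e^{-\tau H_c}=\e^{-\tau D}\e^{\sigma A^2}$ there, since
both sides solve $dG/d\tau=-H_cG$ with $G(0)=I$. So the only entries
which can be non-zero are
\[
   \langle\e^{-\tau H_c}\psi_{n+2k},\psi_n\rangle
   =\e^{-\tau\lam_n}\frac{\sigma^k}{k!}\sqrt{\frac{(n+2k)!}{n!}}
   \qquad(n,k\geq0).
\]
The sum of their squared moduli is
\[
   \sum_{k\geq0}\binom{2k}{k}|\sigma|^{2k}
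   \sum_{n\geq0}\binom{n+2k}{n}\rho^{n+1/2}
   =\frac{\rho^{1/2}}{1-\rho}\sum_{k\geq0}\binom{2k}{k}
   \left(\frac{|\sigma|}{1-\rho}\right)^{2k},
\]
which is finite because $\binom{2k}{k}\leq4^k$ and
$2|\sigma|<1-\rho$. \fin

\begin{thebibliography}{99}

\bibitem{AS} A. Arnal and P. Siegl, Resolvent estimates for
one-dimensional Schr\"odinger operators with complex potentials,
{\it J. Funct. Anal.} 284 (2023), 109856; arXiv:2203.15938.

\bibitem{BM} W. Bordeaux Montrieux, Estimation de r\'esolvante et
construction de quasimode pr\`es du bord du pseudospectre,
arXiv:1301.3102 (2013).

\bibitem{B} L. S. Boulton, Non-self-adjoint harmonic oscillator,
compact semigroups and pseudospectra, {\it J. Operator Theory} 47
(2002), 413--429. Statements are numbered here as in
arXiv:math/9909179.

\bibitem{D1} E. B. Davies, Pseudo-spectra, the harmonic oscillator and
complex resonances, {\it Proc. R. Soc. Lond. A} 455 (1999), 585--599.

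\bibitem{D2} E. B. Davies, Semi-classical states for non-self-adjoint
Schr\"odinger operators, {\it Comm. Math. Phys.} 200 (1999), 35--41.

\bibitem{DSZ} N. Dencker, J. Sj\"ostrand and M. Zworski, Pseudospectra
of semiclassical (pseudo-)differential operators, {\it Comm. Pure Appl.
Math.} 57 (2004), 384--415.

\bibitem{HSV} M. Hitrik, J. Sj\"ostrand and J. Viola, Resolvent
estimates for elliptic quadratic differential operators, {\it Anal.
PDE} 6 (2013), 181--196.

\bibitem{K} T. Kato, {\it Perturbation Theory for Linear Operators},
Springer, 1966.

\bibitem{KS} D. Krej\v{c}i\v{r}\'{\i}k and P. Siegl, Pseudomodes for
Schr\"odinger operators with complex potentials, {\it J. Funct. Anal.}
276 (2019), 2856--2900.

\bibitem{KSTV} D. Krej\v{c}i\v{r}\'{\i}k, P. Siegl, M. Tater and
J. Viola, Pseudospectra in non-Hermitian quantum mechanics,
{\it J. Math. Phys.} 56 (2015), 103513.

\bibitem{P} K. Pravda-Starov, A complete study of the pseudo-spectrum
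for the rotated harmonic oscillator, {\it J. London Math. Soc.} (2) 73
(2006), 745--761.

\bibitem{TC} L. N. Trefethen and S. J. Chapman, Wave packet pseudomodes
of twisted Toeplitz matrices, {\it Comm. Pure Appl. Math.} 57 (2004),
1233--1264.

\bibitem{V} J. Viola, The norm of the non-self-adjoint harmonic
oscillator semigroup, {\it Integral Equations Operator Theory} 85
(2016), 513--538; arXiv:1512.02558.

\end{thebibliography}

\end{document}
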